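\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}

\title[Large solutions of the NSK outflow problem]{Global stability of weak viscous-dispersive shocks for the outflow problem of the Navier--Stokes--Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the outflow problem on the half-line for the barotropic Navier--Stokes--Korteweg equations with constant coefficients and a subsonic or transonic far field. Han, Kim and Oh proved that a weak outgoing shock is asymptotically stable if it starts far from the boundary and is only slightly perturbed. We remove both restrictions. Below a threshold amplitude that does not depend on the initial data, every compatible $H^2\times H^1$ datum with positive density generates a global solution. This solution stays away from vacuum and converges in $H^2\times H^1$ to the shifted shock. The proof minimizes a weighted relative entropy over the position of the shock and over the point at which its tail is cut off.
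\end{abstract}

\maketitle

\section{Introduction}

A viscous barotropic fluid with internal capillarity, filling the half-line $\R_+=(0,\infty)$, is described by the Navier--Stokes--Korteweg (NSK) equations
\begin{equation}\label{NSK}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+p(\rho))_x=\mu u_{xx}+\kappa\rho\rho_{xxx}.
\end{aligned}
\end{equation}
Here $p(\rho)=\rho^\gamma$ with $\gamma>1$, and $\mu,\kappa>0$ are constants. We write $\rho\rho_{xxx}=K(\rho)_x$, where $K(\rho)=\rho\rho_{xx}-\frac12\rho_x^2$. The initial, boundary and far-field conditions are
\begin{equation}\label{BC}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u(t,0)=u_-,\quad \rho_x(t,0)=0,\qquad (\rho,u)(t,\infty)=(\rho_+,u_+).
\end{equation}
This is the outflow problem if $u_-<0$, and the impermeable wall problem if $u_-=0$.

Let $\delta:=u_--u_+>0$ and $c_\pm:=\sqrt{p'(\rho_\pm)}$. The Rankine--Hugoniot and Lax conditions
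\begin{equation}\label{RH}
j:=\rho_+(\sigma-u_+)=\rho_-(\sigma-u_-),\qquad p(\rho_-)-p(\rho_+)=j\delta,\qquad u_++c_+<\sigma<u_-+c_-
\end{equation}
determine the left density $\rho_->\rho_+$ and the speed $\sigma$ of a 2-shock. If the far field is subsonic or transonic, that is, $u_+\ge -c_+$, then $\sigma>0$. The expected asymptotic state is then the viscous-dispersive shock, the traveling wave $(\tilde\rho,\tilde u)(x-\sigma t)$ of \eqref{NSK} with limits $(\rho_\pm,u_\pm)$ at $\pm\infty$. We normalize it by $\tilde u(0)=(u_-+u_+)/2$.

For the Navier--Stokes (NS) equations, the expected wave patterns on the half-line were classified by Matsumura \cite{Mat}, and Kang, Oh and Wang \cite{KOW} proved the stability of weak shocks for the outflow problem. For the NSK equations, shocks were studied in \cite{HKKL} on the line and in \cite{CLS,Hong} for the wall and inflow problems. The closest work to ours is that of Han, Kim and Oh \cite{HKO}. For $-c_+\le u_+<u_-<0$ and small $\delta$, they prove convergence in $W^{1,\infty}\times L^\infty$ to a dynamically shifted shock. They assume that the data are close in $H^2\times H^1$ to a shock placed at a large distance $\beta$ from the boundary.

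Several results allow large perturbations in other settings. On the line, Kang and Vasseur \cite{KV} proved a weighted contraction property around weak NS shocks with a degenerate viscosity. Eun, Kang and Kim \cite{EKK} extended it to the NSK equations with $\gamma\le5/4$ and $\kappa(\rho)=c\mu(\rho)^2\rho^{-3}$, a relation that excludes constant coefficients. For the NS equations with constant viscosity, Zhang and Zhao \cite{ZZ} treat large perturbations when the amplitude is small \emph{in terms of the data}, while Wu and Yuan \cite{WY} treat any amplitude when the relative energy is small. See also \cite{Orb} for strong NS shocks with density-dependent viscosity, and \cite{GS} for large perturbations of weak shocks near a wall in radiative magnetohydrodynamics.

\subsection{Main results}
By a strong solution on $[0,T]$ we mean a solution with $\inf\rho>0$ and
\[
(\rho-\rho_+,u-u_+)\in C([0,T];H^2\times H^1)\cap L^2(0,T;H^3\times H^2).
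\]
Function spaces are over $\R_+$ unless stated otherwise.

\begin{theorem}\label{thm}
Let $\gamma>1$ and $\mu,\kappa,\rho_+>0$. There is $\delta_0=\delta_0(\gamma,\mu,\kappa,\rho_+)>0$ with the following property. Assume
\[
-c_+\le u_+<u_-\le0,\qquad u_--u_+<\delta_0,
\]
and let $(\rho_0,u_0)$ be any data such that
\begin{equation}\label{data}
(\rho_0-\rho_+,u_0-u_+)\in H^2\times H^1,\qquad \inf\rho_0>0,\qquad u_0(0)=u_-,\quad \rho_0'(0)=0.
\end{equation}
Then \eqref{NSK}--\eqref{BC} has a unique global strong solution, and $\rho$ and $1/\rho$ are bounded on $[0,\infty)\times\R_+$. Moreover, there is a Lipschitz function $X$ such that
\[
(\phi,\psi)(t,x):=(\rho,u)(t,x)-(\tilde\rho,\tilde u)(x-\sigma t-X(t))
\]
satisfies
\begin{equation}\label{bounds}
\sup_{t\ge0}\|(\phi,\psi)(t)\|_{H^2\times H^1}^2+\int_0^\infty\big(\|(\phi_x,\psi_x)\|_{H^2\times H^1}^2+|\dot X|^2\big)\,dt<\infty
\end{equation}
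and
\begin{equation}\label{limit}
\lim_{t\to\infty}\|(\phi,\psi)(t)\|_{H^2\times H^1}=0,\qquad \lim_{t\to\infty}\dot X(t)=0.
\end{equation}
\end{theorem}

\begin{remark}
Every strong solution has data satisfying \eqref{data}. Thus one fixed weak shock attracts all strong solutions, and the data need not contain anything resembling a shock. Compared with \cite[Theorem 1.1]{HKO}, the smallness of the perturbation and the parameter $\beta$ are removed, and the convergence holds in the full norm of the data space.
\end{remark}

\begin{remark}
For a fixed far field with $u_+<-c_+$, sufficiently weak shocks move toward the boundary, so the condition on $u_+$ is the natural one. The smallness of $\delta$ is used throughout the proof. We do not know whether it can be removed.
\end{remark}

\subsection{Main ideas of the proof}
We work in the framework of $a$-contraction with shifts. The weight and the reduction to a nonlinear Poincar\'e inequality come from \cite{KV}. The Eulerian treatment of the outflow boundary follows \cite{KOW,HKO}, and the relative energy is that of \cite{GLT}. Three further ingredients are needed for large data.

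First, the physical energy dissipates only the velocity. It does not control a large density perturbation in the tail behind the shock. We therefore cut off both the profile and the weight at a distance $d$ behind the shock. We then minimize the weighted relative entropy, plus a penalty, over $d$ and over the position. Minimizing over translations is classical in orbital stability. Here minimality also forces the perturbation to be small, in a weighted sense, wherever the weight varies, however large the total energy is. The penalty makes the dissipation absorb the truncation error, unless the cut-off touches the boundary.

Second, we must show that the shock leaves the boundary. This is delicate in the transonic case, where $\sigma$ is only of order $\delta$. We run a second minimization with a steeper profile and a linear reward for moving to the right. Its minimum decreases at a fixed rate even when the profile touches the boundary.

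Third, we exclude vacuum by the localized Kazhikhov--Shelukhin representation \cite{KS,J}. With capillarity it becomes a parabolic equation, and an $L^3$ estimate replaces the pointwise formula.

Section~\ref{s:pre} introduces the profiles. Section~\ref{s:apriori} states the a priori estimates and deduces Theorem~\ref{thm} from them. They are proved in Sections~\ref{s:L2} and~\ref{s:high}, and the limit \eqref{limit} is proved in Appendix~\ref{s:app}.

\section{Preliminaries}\label{s:pre}

The constants $C,c>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\gamma,\mu,\kappa,\rho_+$. We always take $\delta$ small in terms of these four parameters alone. The constants $C_*,c_*>0$ may also depend on $u_\pm$ and on the initial data, but not on $t$. We write $\|\cdot\|$ for the $L^2$ norm and set
\[
\alpha=\frac{\gamma+1}2\rho_+,\qquad k=\frac{\alpha\delta}\mu,\qquad \lambda=\delta^{1/5},\qquad \e=\frac\delta\lambda=\lambda^4 .
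\]

\subsection{Viscous-dispersive shock profiles}
Expanding \eqref{RH} gives $\sigma-u_+=c_++\frac{\gamma+1}4\delta+O(\delta^2)$. Since $u_+\ge-c_+$,
\begin{equation}\label{speed}
2\rho_+\sigma\ge(1-C\delta)\alpha\delta .
\end{equation}
For $z\in[0,1]$ put
\[
\hat u(z)=u_--\delta z,\qquad \hat\rho(z)=\frac j{\sigma-\hat u(z)},\qquad H(z)=j\delta z+p(\hat\rho(z))-p(\rho_-).
\]
Then $H(0)=H(1)=0$ and $H''=2\alpha\delta^2(1+O(\delta))$. Hence $H=-\alpha\delta^2z(1-z)(1+O(\delta))$ and $H'=O(\delta^2)$.

Given $Z:\R\to[0,1]$ and a position $\xi$, we use the notation
\begin{equation}\label{ref}
s=k(x-\xi),\qquad z(x)=Z(s),\qquad (r,U)=(\hat\rho(z),\hat u(z)).
\end{equation}
When $\xi$ moves with speed $\sigma$, the pair $(r,U)$ solves the mass equation exactly. It solves the momentum equation with the error $\mathcal R_x$, where
\[
\mathcal R=H(z)-\mu U_x-\kappa K(r)=:\alpha\delta^2R(s).
\]
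Since $\hat\rho^{(n)}=O(\delta^n)$,
\begin{equation}\label{res}
|R-Z'+Z(1-Z)|\le C\delta\big(Z(1-Z)+|Z''|+Z'^2\big).
\end{equation}

\begin{lemma}[{\cite{HKKL}; see \cite[Lemma 2.1]{HKO}}]
For small $\delta$ the profile exists and is unique up to translation. It satisfies $\tilde u'<0$ and $|\tilde u''|\le C\delta|\tilde u'|$.
\end{lemma}

By Galilean invariance, the constants here do not depend on $u_+$. Write $(\tilde\rho,\tilde u)(x)=(\hat\rho,\hat u)(\tilde Z(kx))$. Then $\tilde Z(0)=\frac12$, $|\tilde Z''|\le C\tilde Z'$, and hence $\tilde Z'\le C$. Using $R=0$ in \eqref{res}, and solving $\mathcal R_x=0$ for $\tilde Z'''$, we find
\begin{equation}\label{profile}
\tilde Z'=(1+O(\delta))\tilde Z(1-\tilde Z),\qquad |\tilde Z''|+\delta|\tilde Z'''|\le C\tilde Z' .
\end{equation}
In particular, $m(d):=\tilde Z(-d)$ satisfies $m/3\le -m'\le2m$ for $d\ge0$.

\subsection{Truncated profiles}
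Define $\chi\in C^3(\R)$ by $\chi=0$ for $s\le0$, $\chi=1$ for $s\ge1$, and $\chi=s^4/(s^4+(1-s)^4)$ in between. On $(0,1)$ we have $\chi'\asymp s^3(1-s)^3$, $\chi''^2\le C\chi'$ and $\chi'\ge\chi(1-\chi)$. Set
\[
Z_d(s)=\chi(s+d)\tilde Z(s)\quad(d\ge1),\qquad
Z_\flat(s)=\chi\Big(\frac{s+1}\tau\Big)A(s),\quad A(s)=1-e^{-(s+1+\tau)}.
\]
When $Z=Z_\flat$ we put $d=1$, so that in both cases $Z=0$ for $s\le-d$.

To fix $\tau$, let $B=1-A/2$. For $s>-1$ we have $B\ge\frac12$ and $B\ge e^{-(s+1+\tau)/2}$. As $\tau\to0$,
\[
Z_\flat'-Z_\flat(1-Z_\flat)\to e^{-2(s+1)},\qquad 1-Z_\flat\to e^{-(s+1)},
\]
and each function is bounded by a fixed multiple of its limit. Since $\int_0^\infty e^{-7s/2}ds=\frac27$ and $\int_0^\infty e^{-3s/2}ds=\frac23$, we can fix an absolute constant $\tau\in(0,1)$ such that, by \eqref{res}, for small $\delta$,
\begin{equation}\label{ramp}
\int_{-1}^\infty\frac{R^2}B\,ds\le\frac13,\qquad \int_{-1}^\infty\frac{(1-Z)^2}B\,ds\le\frac34\qquad (Z=Z_\flat).
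\end{equation}
For $Z=Z_d$, the residual is supported in $[-d,1-d]$, and \eqref{res} gives
\begin{equation}\label{Rd}
\|R\|_{L^2(\R)}\le Cm(d).
\end{equation}

Let $\ell=\min\{s+d,1\}$. Let $\omega=\min\{\tilde Z,1-\tilde Z\}$ for $Z_d$, and $\omega=e^{-|s|}$ for $Z_\flat$. Differentiating and using \eqref{profile}, we obtain on $s>-d$, uniformly in $d$,
\begin{equation}\label{Zprop}
Z'\asymp\ell^3\omega\le Ce^{-|s|/3},\qquad \ell|Z''|+\delta\ell^2|Z'''|\le CZ'.
\end{equation}
The identity $\chi A(1-\chi A)=\chi A(1-A)+\chi(1-\chi)A^2$, and the same identity with $\tilde Z$ in place of $A$, give
\begin{equation}\label{Jac}
Z_d(1-Z_d)\le(1+C\delta)Z_d',\qquad Z_\flat(1-Z_\flat)\le AZ_\flat'.
\end{equation}

\subsection{Poincar\'e-type inequalities}

\begin{lemma}\label{l:hardy}
For $Z=Z_d$ or $Z_\flat$, and $v\in H^1(-d,\infty)$,
\[
\sup Z'v^2+\int Z'\ell^{-2}v^2\,ds\le C\int Z'v_s^2\,ds+C\int_0^1v^2\,ds .
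\]
\end{lemma}

\begin{proof}
The function $\Omega=\ell^2\omega$ vanishes at $-d$ and at $\infty$. It satisfies $\Omega'\asymp\ell\omega$ on $(-d,0)$ and $-\Omega'\asymp\ell\omega$ on $(0,\infty)$. Integrating $(\Omega v^2)'$ over these two intervals and using Young's inequality gives
\[
\int\ell\omega v^2\le Cv(0)^2+C\int\ell^3\omega v_s^2.
\]
The same bound follows for $\sup\Omega v^2\le\int|(\Omega v^2)'|$. We conclude by \eqref{Zprop} and $v(0)^2\le C\int_0^1(v^2+v_s^2)$.
\end{proof}

\begin{lemma}[{Kang--Vasseur \cite[Lemma 2.9 and Proposition 3.3]{KV}}]\label{l:KV}
Let $W\in L^2(0,1)$ with $D_0:=\int_0^1z(1-z)W'^2dz<\infty$. Then
\begin{equation}\label{poin}
\int_0^1W^2\le\Big(\int_0^1W\Big)^2+\frac12D_0 .
\end{equation}
Moreover, for every $C_1>0$ there is $\nu\in(0,1)$ such that $\int_0^1W^2\le C_1$ implies
\begin{equation}\label{KV}
(1+\nu)\int_0^1W^2+\frac23\int_0^1W^3+\nu\int_0^1|W|^3-(1-\nu)D_0\le\frac1\nu\Big(\int_0^1(W^2+2W)\Big)^2 .
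\end{equation}
\end{lemma}

\section{A priori estimates and proof of Theorem \ref{thm}}\label{s:apriori}

\subsection{Local existence of solutions}

\begin{proposition}[{cf. \cite[Proposition 3.1]{HKO} and \cite{Kot}}]\label{p:loc}
Data satisfying \eqref{data} generate a unique strong solution on some interval $[0,T_0]$. The time $T_0$ is bounded below in terms of upper bounds for $\|(\rho_0-\rho_+,u_0-u_+)\|_{H^2\times H^1}$ and $\sup\rho_0^{-1}$.
\end{proposition}

We recall the standard argument, which does not use the sign of $u_-$. Subtract a fixed smooth function satisfying the boundary and far-field conditions, and consider
\[
\phi_t+\rho_0\psi_x=f_1\in L^2_tH^1,\qquad \psi_t-\mu\rho_0^{-1}\psi_{xx}-\kappa\phi_{xxx}=f_2\in L^2_tL^2,\qquad (\phi_x,\psi)|_{x=0}=0 .
\]
For constant $\rho_0$, this is solved by the cosine and sine transforms. The functional \eqref{N} below, with $\rho_0$ in place of $\rho$, bounds the solution in the strong class. The method of continuity then gives solvability for general $\rho_0$. In the nonlinear problem, $\|\rho(t)-\rho_0\|_{H^1}\le\sqrt t\,\|\phi_t\|_{L^2_tH^1}$ and the remaining terms are of lower order, so the iteration contracts for short times.

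From now on $(\rho,u)$ is the maximal strong solution, defined on $[0,T)$ with $T\le\infty$.

\subsection{A priori energy estimates}
For a reference pair $(r,U)$ with $\rho_+\le r\le\rho_-$, write $\phi=\rho-r$, $\psi=u-U$, and
\[
P=P(\rho|r)=\frac{p(\rho)-p(r)-p'(r)\phi}{\gamma-1},\qquad \eta_0=\frac12\rho\psi^2+P,\qquad \eta=\eta_0+\frac\kappa2\phi_x^2 .
\]
The function $\Theta=\int_0^{|\phi|}\min\{\varrho,1\}\,d\varrho$ satisfies $\Theta+|\Theta_x|\le C\eta$. Thus, on any interval $J\subset\R_+$ of length at least one,
\begin{equation}\label{sob}
\sup_J\min\{\phi^2,|\phi|\}\le C\int_J\eta\,dx .
\end{equation}
Taking $(r,U)=(\tilde\rho,\tilde u)(\cdot-\xi)$, we define
\[
\cE(t,\xi)=\int_0^\infty\eta\,dx,\qquad \cD(t,\xi)=\int_0^\infty\big(\psi_x^2+|\tilde u'(x-\xi)|(\phi^2+\psi^2)\big)\,dx .
\]

\begin{proposition}\label{p:L2}
There is a measurable function $\xi_*:[0,T)\to\R_+$ such that, with $\cD_*(t)=\cD(t,\xi_*(t))$,
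\[
\xi_*(t)\ge c_*t-C_*,\qquad \cE(t,\xi_*(t))\le C_*,\qquad \int_0^T\cD_*\,dt\le C_* .
\]
\end{proposition}

\begin{proposition}\label{p:rho}
We have $c_*\le\rho\le C_*$ on $[0,T)\times\R_+$.
\end{proposition}

Consequently $\cE$ is comparable to $\|\phi\|_{H^1}^2+\|\psi\|^2$.

\begin{proposition}\label{p:high}
Let $\xi:[0,T)\to[0,\infty)$ be locally Lipschitz, with $\xi(t)\ge c_*t-C_*$ and
\begin{equation}\label{good}
\sup_{t<T}\cE(t,\xi(t))+\int_0^T\big(\cD(t,\xi(t))+|\dot\xi-\sigma|^2\big)\,dt<\infty .
\end{equation}
Then \eqref{bounds} holds on $[0,T)$ with $X=\xi-\sigma t$.
\end{proposition}

\subsection{Construction of the dynamical shift}
The function $\xi_*$ may jump, so we replace it by a regular one.

\begin{lemma}\label{l:shift}
If $T=\infty$, there is a function $\xi\ge1$ that satisfies the hypotheses of Proposition~\ref{p:high}. It is constant up to some time $T_1$. For $t>T_1$ it is $C^1$, and
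\begin{equation}\label{xidot}
|\dot\xi-\sigma|^2\le C_*\cD(t,\xi(t)).
\end{equation}
\end{lemma}

\begin{proof}
Fix $0\le\varphi\in C_c^\infty(0,1)$ with integral one, and put
\[
\bar u(t,\xi)=\int\varphi(x-\xi)u(t,x)\,dx\quad(\xi\ge0),\qquad \Gamma(\xi)=\int\varphi(x-\xi)\tilde u(x)\,dx .
\]
Then $\Gamma'<0$. Let $\psi_*=u-\tilde u(\cdot-\xi_*)$, so that $\|\psi_*\|\le C_*$ and $\|\psi_*\|_{L^\infty}\le C_*\cD_*^{1/4}$. The momentum equation reads
\begin{equation}\label{ueq}
u_t+\sigma u_x=-\Big(\frac{(u-\sigma)^2}2+\frac{p'(\rho)}{\gamma-1}-\kappa\rho_{xx}\Big)_x+\frac\mu\rho u_{xx}.
\end{equation}
Testing it shows that $\bar u\in C^1$ and $|\pa_t\bar u|+|\pa_t\pa_\xi\bar u|\le C_*(1+\cD_*^{1/2})$.

Let $h=t^{-1}+(\int_t^\infty\cD_*)^{1/2}$. Choose $t'\in[t,t+h]$ with $\cD_*(t')\le h$, and set $\xi'(t)=\xi_*(t')$. The preceding bounds give
\[
\|\bar u(t,\cdot)-\Gamma(\cdot-\xi'(t))\|_{C^1[0,\infty)}\to0\qquad(t\to\infty).
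\]
Hence, for $t\ge T_1$ with $T_1$ large, the equation $\bar u(t,\xi)=\Gamma(0)$ has exactly one solution $\xi(t)$. Moreover $\xi(t)\ge1$, $\xi-\xi'\to0$, and $\pa_\xi\bar u(t,\xi(t))\le-c_*$. The implicit function theorem shows that $\xi\in C^1$.

The function $\bar u(t,\cdot)-\Gamma(\cdot-\xi_*)$ is bounded in $L^2$. For large $t$, its modulus exceeds $\delta/2$ between $\xi'$ and $\xi_*$, outside a set of length $C_*$. Thus $|\xi-\xi_*|\le C_*$, and therefore
\[
c_*|\xi-\xi_*|\le|\Gamma(0)-\Gamma(\xi-\xi_*)|=\Big|\int\varphi(x-\xi)\psi_*\,dx\Big|\le C_*\cD_*^{1/2}.
\]
It follows that $\cE(t,\xi)\le C_*$ and $\cD(t,\xi)\le C_*\cD_*$.

Finally, $(\dot\xi-\sigma)\pa_\xi\bar u=-\int\varphi(x-\xi)(u_t+\sigma u_x)\,dx$. The right side of \eqref{ueq} vanishes for the profile centered at $\xi$. Subtracting that identity and integrating by parts gives
\[
|\dot\xi-\sigma|\le C_*\int_\xi^{\xi+1}\big(|\phi|+|\psi|+\psi^2+(1+|\rho_x|)|\psi_x|\big)\,dx\le C_*\cD(t,\xi)^{1/2}.
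\]
We extend $\xi$ to $[0,T_1]$ by a constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
Suppose that $T<\infty$. Propositions~\ref{p:L2} and~\ref{p:rho} give $\|\rho_t\|=\|(\rho u)_x\|\le C_*(1+\cD_*^{1/2})$, so $\|\rho-\rho_+\|$ is bounded on $[0,T)$. Then $\|\tilde\rho(\cdot-\xi_*)-\rho_+\|$ is bounded, and hence so is $\xi_*$. Therefore $\xi\equiv0$ satisfies the hypotheses of Proposition~\ref{p:high}. By Proposition~\ref{p:loc} the solution extends beyond $T$, a contradiction.

Thus $T=\infty$. Lemma~\ref{l:shift} and Proposition~\ref{p:high} give \eqref{bounds} with $X=\xi-\sigma t$, and \eqref{xidot} then shows that $X$ is Lipschitz. The limit \eqref{limit} is proved in Appendix~\ref{s:app}. \qed

\section{\texorpdfstring{$L^2$}{L2}-energy estimates}\label{s:L2}

This section proves Proposition~\ref{p:L2}. Let $Z$ be $Z_d$ or $Z_\flat$, let $k\xi\ge d$, and take the reference pair \eqref{ref}. At $x=0$ we then have $z=z_x=0$ and $\psi=\phi_x=0$. Define
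\[
a=1+\lambda z,\qquad E(t,\xi;Z)=\int_0^\infty a\eta\,dx,\qquad Y=\pa_\xi E,\qquad \av{v}=\int_0^\infty z_xv\,dx=\int Z'v\,ds .
\]
Note that $\av1=1$.

\subsection{Weighted relative entropy estimate}

\begin{lemma}\label{l:id}
Let $f=(H(z)_x-\kappa rr_{xxx})/r$ and
\[
\Phi=(u-\sigma)\eta_0+(p(\rho)-p(r))\psi-\frac\kappa2(\sigma-U)\phi_x^2 .
\]
Then $\pa_tE+\sigma Y=\sum_{i=1}^6I_i+u_-P|_{x=0}$, where
\begin{align*}
I_1&=\lambda\av\Phi, & I_2&=\delta\av{a(\rho\psi^2+(\gamma-1)P+\tfrac32\kappa\phi_x^2)},\\
I_3&=-\int(a\psi)_x(\mu\psi_x-\mathcal R)\,dx, & I_4&=2\kappa\lambda\av{\phi_x(\rho\psi)_x},\\
I_5&=\kappa\lambda\int z_{xx}\rho\psi\phi_x\,dx, & I_6&=\int a\phi\,(\kappa\delta z_{xx}\phi_x-f\psi)\,dx .
\end{align*}
\end{lemma}

\begin{proof}
Let $\xi$ move with speed $\sigma$. Since $rf=\mu U_{xx}+\mathcal R_x$, the perturbation satisfies $\phi_t+(\rho\psi+U\phi)_x=0$ and
\[
\rho(\psi_t+u\psi_x+\psi U_x)+\frac{\rho\,(p'(\rho)-p'(r))_x}{\gamma-1}=\kappa\rho\phi_{xxx}+(\mu\psi_x-\mathcal R)_x-\phi f .
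\]
The usual relative entropy computation gives
\begin{align*}
\pa_t\eta_0+\big(u\eta_0+(p(\rho)-p(r))\psi\big)_x&=-U_x(\rho\psi^2+(\gamma-1)P)+\kappa\rho\psi\phi_{xxx}\\
&\quad+\psi(\mu\psi_x-\mathcal R)_x-\phi\psi f,\\
\tfrac12\pa_t\phi_x^2+\tfrac12(U\phi_x^2)_x&=-\phi_x(\rho\psi)_{xx}-\tfrac32U_x\phi_x^2-U_{xx}\phi\phi_x .
\end{align*}
Add $\kappa$ times the second identity to the first, and use
\[
\rho\psi\phi_{xxx}-\phi_x(\rho\psi)_{xx}=(\rho\psi\phi_x)_{xx}-2(\phi_x(\rho\psi)_x)_x .
\]
Multiply by $a$ and integrate by parts, using $a_t=-\sigma a_x$ and $U_x=-\delta z_x$. The only boundary term that survives is $u_-P$.
\end{proof}

The boundary term is nonpositive. The formula also shows that $\pa_tE$ is continuous in $(t,\xi,d)$.

Next we record pointwise bounds, valid for all $\rho>0$ and $u\in\R$. For a small constant $\epsilon_1=\epsilon_1(\gamma,\rho_+)$, put
\[
b=\phi-\frac{\rho_+}{c_+}\psi,\qquad g=\begin{cases}b^2+\phi_x^2,&|\phi|\le\epsilon_1,\\ \eta,&|\phi|>\epsilon_1,\end{cases}\qquad \Lambda=a\Big(\rho\psi+\frac{p'(r)}{\sigma-U}\phi\Big).
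\]

\begin{lemma}\label{l:pt}
We have
\begin{gather}
g\le C\eta,\quad \eta\le C(g+\psi^2),\quad \psi^2\le C\eta(1+\psi^2),\quad |\phi|+\rho|\psi|\le C(\sqrt\eta+\eta),\label{P0}\\
|\Phi|\le C(1+|\psi|)\eta,\qquad \Phi\le-cg+\tfrac23\alpha\psi^3+C\psi^2(\delta+\eta+\psi^2),\label{P1}\\
|\rho-\rho_+|\psi^2+|P-\tfrac12\rho_+\psi^2|+\phi_x^2\le C\lambda\psi^2+C\lambda^{-1}(g+\psi^2\eta),\label{P2}\\
|\Lambda-2\rho_+\psi|\le C\big(\lambda|\psi|+\sqrt g+g+|\psi|\sqrt\eta\big).\label{P3}
\end{gather}
If $\eta^{(1)},\eta^{(2)}$ correspond to two such references $z_1,z_2$, then
\begin{equation}\label{comp}
\eta^{(2)}\le(1+C\lambda)\eta^{(1)}+C\lambda^{-1}\Delta^2,\qquad \Delta=\delta(|z_1-z_2|+|z_{1x}|+|z_{2x}|).
\end{equation}
In particular, $\eta^{(2)}\le2\eta^{(1)}+C\e^2$.
\end{lemma}

\begin{proof}
Suppose $|\phi|>\epsilon_1$. Then $P\ge c(1+\rho^\gamma)$ and $g=\eta$. Thus $\Phi=-(\sigma-U)\eta+O(|\psi|\eta)\le-c\eta+C\psi^2\eta$, and $|\psi|^3\le C\psi^2(\eta+\psi^2)$. All of \eqref{P0}--\eqref{P3} follow.

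Suppose $|\phi|\le\epsilon_1$. Then $\eta\asymp\phi^2+\psi^2+\phi_x^2$, which gives \eqref{P0} and the first part of \eqref{P1}. Taylor expansion in $\phi$, with $r=\rho_++O(\delta)$ and $\sigma-U=c_++O(\delta)$, gives
\begin{gather*}
\Phi=-\frac{c_+^3}{2\rho_+}b^2-\frac\kappa2(\sigma-U)\phi_x^2+\Phi_3+O\big(\delta(\phi^2+\psi^2)+\phi^4+\psi^4\big),\\
\Phi_3=\frac{\rho_+}2\psi^3-\frac{c_+}2\phi\psi^2+\frac{\gamma c_+^2}{2\rho_+}\phi^2\psi-\frac{(\gamma-2)c_+^3}{6\rho_+^2}\phi^3 .
\end{gather*}
When $b=0$ we have $\Phi_3=\frac23\alpha\psi^3$. In general, therefore, $|\Phi_3-\frac23\alpha\psi^3|\le C|b|(\phi^2+\psi^2)$. Since $\phi^2\le2\epsilon_1|b|+C\psi^2$, Young's inequality proves \eqref{P1} if $\epsilon_1$ is small.

In this case the left side of \eqref{P2} is at most $C(g+|b\psi|+(\delta+|\phi|)\psi^2)$. The left side of \eqref{P3} is at most $C(|b|+(\lambda+|\phi|)|\psi|)$. This proves both bounds.

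For \eqref{comp}, expand the squares and use
\[
P(\rho|r_2)=P(\rho|r_1)+P(r_1|r_2)+\frac{p'(r_1)-p'(r_2)}{\gamma-1}(\rho-r_1).
\]
By \eqref{P0}, $\eta^{(2)}-\eta^{(1)}\le C\Delta(\sqrt{\eta^{(1)}}+\eta^{(1)})+C\Delta^2$. Since $\Delta\le C\delta$, Young's inequality finishes the proof.
\end{proof}

\subsection{Two minimization problems}
The derivative of $E$ with respect to $z$ in a direction $\zeta$ is
\begin{equation}\label{var}
E'[\zeta]=\int\zeta(\lambda\eta+\delta\Lambda)\,dx-\kappa\int a\phi_x(\hat\rho'(z)\zeta)_x\,dx .
\end{equation}
Suppose $\zeta\ge0$ and $\int_{\zeta>0}(\zeta+\zeta_s^2/\zeta)\,ds\le Cn$. With $I=\int\zeta\eta\,ds$, \eqref{P0} and the Cauchy--Schwarz inequality give
\[
|kE'[\zeta]-\lambda I|\le C\delta(I+\sqrt{nI})\le\tfrac\lambda2I+C\lambda\e^2n .
\]
This applies to $\zeta=Z'$ with $n=1$, and to $\zeta=\pa_dZ_d=\chi'(s+d)\tilde Z$ with $n=m(d)$. Writing $J_d=\int\pa_dZ_d\,\eta\,ds$, we obtain a constant $C_0=C_0(\gamma,\mu,\kappa,\rho_+)$ such that
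\begin{align}
|Y+\lambda\av\eta|&\le\tfrac\lambda2\av\eta+C_0\lambda\e^2,\label{V1}\\
|k\pa_dE-\lambda J_d|&\le\tfrac\lambda2J_d+C_0\lambda\e^2m(d).\label{V2}
\end{align}
Set $\theta=\frac29\rho_+\delta^2$ and $\pi(d)=(C_0+2)\lambda\e^2k^{-1}\int_d^\infty m$, and define
\[
\cF_\flat(t)=\min_{k\xi\ge1}\big\{E(t,\xi;Z_\flat)-\theta\xi\big\},\qquad
\cF(t)=\min_{k\xi\ge d\ge1}\big\{E(t,\xi;Z_d)+\pi(d)\big\}.
\]

On a compact time interval, $(\rho,u)\to(\rho_+,u_+)$ uniformly as $x\to\infty$. The kinetic part of $\eta$ then shows that $E-\frac13\rho_+\delta^2\xi$ is bounded below. So both minima are attained, and the minimizers are locally bounded in time. It follows that $\cF_\flat$ and $\cF$ are locally Lipschitz. Wherever one of them is differentiable, its derivative equals $\pa_tE$ at any of its minimizers.

Let $\xi_\flat(t)$ and $\xi_*(t)$ be the smallest minimizing positions for $\cF_\flat$ and $\cF$. They are lower semicontinuous, hence measurable. In the rest of this section, a \emph{minimizer} is a minimizer of either problem at a fixed time.

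\begin{lemma}\label{l:small}
At every minimizer, $Y\ge0$ and
\begin{equation}\label{small}
\av{(1+s^2)\eta}\le C\e^2 .
\end{equation}
\end{lemma}

\begin{proof}
Increasing $\xi$ is always admissible, so $E(t,\xi+L/k;Z)\ge E(t,\xi;Z)$ for all $L\ge0$. In particular $Y\ge0$, and \eqref{V1} gives $\av\eta\le C\e^2$.

Next integrate \eqref{V1} over the positions between $\xi$ and $\xi+L/k$, and use \eqref{comp} to return to the reference at $\xi$. This gives
\[
\int\big(Z(s)-Z(s-L)\big)\eta\,ds\le C\e^2L .
\]
For $1\le s\le L$, the factor in parentheses is at least $Z(1)-Z(0)\ge c$. Thus $\int_1^L\eta\,ds\le C\e^2L$. Since $Z'\le Ce^{-|s|/3}$, this bounds the part of \eqref{small} with $s\ge-1$.

It remains to treat $s<-1$, which occurs only for $Z=Z_d$ with $d>1$. Any $n\in[1,d)$ is an admissible cut-off at the same position. Minimality and \eqref{V2} give $J_d\le C\e^2m(d)$. Integrating \eqref{V2} over $[n,d]$ and using minimality and \eqref{comp}, we also get
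\[
\int(Z_d-Z_n)\eta\,ds\le C\e^2\int_n^dm\le C\e^2m(n).
\]
Now $Z_n=0$ for $s\le-n$, and $Z_d'\le\pa_dZ_d+2Z_d$. Hence $\int_{s\le-n}Z_d'\eta\,ds\le C\e^2e^{-n/3}$. Multiply by $1+(n+1)^2$ and sum over the integers $n\in[1,d)$.
\end{proof}

\subsection{Estimates at a minimizer}
Introduce the scaled quantities
\begin{gather*}
w=\frac\psi\delta,\qquad D=\int_{-k\xi}^\infty w_s^2\,ds,\qquad G=\frac{\lambda\av g}{\delta^3},\qquad M=\av{w^2}+D+G,\\
\cP=\frac{\pa_tE+\sigma Y}{\alpha\delta^3},\qquad y=\frac Y{2\rho_+\delta^2}.
\end{gather*}
Here $\|R\|$ denotes the $L^2$ norm in $s$. By \eqref{ramp} and \eqref{Rd}, $\|R\|\le C$.

\begin{lemma}\label{l:red}
Consider a minimizer. If $\delta^2M>1$, then $\cP\le-cM$. If $\delta^2M\le1$, then $\lambda^2\av{w^2}\le C$ and
\begin{gather}
\cP\le\av{w^2}+\tfrac23\lambda\av{w^3}-D-cG+\int Rw_s\,ds+C\lambda(M+\|R\|^2),\label{red1}\\
\big|y+\av{w+\tfrac\lambda2w^2}\big|\le C\lambda\sqrt M .\label{red2}
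\end{gather}
\end{lemma}

\begin{proof}
\textbf{Weighted bounds.} By \eqref{small}, $\int_{0\le s\le1}\eta\,dx\le C\e^2/k\le C\lambda^3$. So \eqref{sob} gives $|\phi|\le\epsilon_1$ for $0\le s\le1$. Integrating $w_s$ from this interval, we get on all of $\R_+$
\begin{equation}\label{wpt}
w^2\le C(1+|s|)\Big(\int_0^1w^2\,ds+D\Big)\le C(1+|s|)M .
\end{equation}
Together with \eqref{small} and \eqref{Zprop}, this yields
\begin{equation}\label{w1}
\av g\le\e\delta^2M,\qquad \av{\psi^2\eta}\le C\e^2\delta^2M,\qquad \av{\ell^{-2}\psi^2}\le C\delta^2M .
\end{equation}
Next apply Lemma~\ref{l:hardy} to $\phi$. Its right side is at most $Ck^{-2}\av g+C\av\eta$, which is bounded both by $C\e M$ and by $C\lambda^{-2}$. Therefore
\begin{equation}\label{w2}
\av{\ell^{-2}\phi^2}\le C\e M,\qquad \lambda\sup z_x\rho^2\le C\e .
\end{equation}

\textbf{Estimates for $I_3,\dots,I_6$.} By \eqref{Zprop}, $|r_x|\le C\delta^2$, $|z_{xx}|\le C\delta z_x/\ell$ and $|f|\le C\delta^2z_x/\ell^2$. Also $\mu\|\psi_x\|^2=\alpha\delta^3D$. The Cauchy--Schwarz inequality gives
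\begin{align*}
|I_4|&\le C\big(\lambda\av g\big)^{1/2}\big(\lambda\av{\psi^2\eta+\delta^4\psi^2+\rho^2\psi_x^2}\big)^{1/2},\\
|I_5|&\le C\lambda\delta\big(\av g^{1/2}\av{\ell^{-2}\psi^2}^{1/2}+\av{\psi^2\eta}^{1/2}\av{\ell^{-2}\phi^2}^{1/2}\big),\\
|I_6|&\le C\delta^2\av{\ell^{-2}\phi^2}^{1/2}\av{g+\ell^{-2}\psi^2}^{1/2}.
\end{align*}
By \eqref{w1}, \eqref{w2} and $\lambda\e=\delta$, each right side is at most $C\sqrt\e\,\delta^3M$. Moreover,
\[
\frac{I_3}{\alpha\delta^3}=-\int(aw_s+\lambda Z'w)(w_s-R)\,ds\le-D+\int Rw_s\,ds+C\lambda(M+\|R\|^2).
\]

\textbf{The case $\delta^2M>1$.} The first bound in \eqref{P1}, with \eqref{small} and \eqref{wpt}, gives
\[
|I_1|+I_2+\delta^3G\le C\lambda\e^2(1+\delta\sqrt M)\le C\e\delta^3M .
\]
Also $\int_0^1w^2ds\le C\e^2\delta^{-2}\le C\e^2M$. Thus $\av{w^2}\le CD+C\e^2M$ by \eqref{wpt}, and so $D\ge cM$. Hence $\cP\le-cM+C$. Since $M>\delta^{-2}$, the constant is absorbed.

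\textbf{The case $\delta^2M\le1$.} Now $\psi^2\le C(1+|s|)$ by \eqref{wpt}, and so $\psi^2\le C(1+|s|)\eta$ by \eqref{P0}. Thus $\av{(1+|s|)\psi^2}\le C\e^2$. This gives $\lambda^2\av{w^2}\le C$ and $\av{\psi^4}\le C\e^2\delta^2M$. From \eqref{P1}, \eqref{P2} and \eqref{w1},
\[
I_1\le\delta^3\big(-cG+\tfrac23\alpha\lambda\av{w^3}+C\lambda M\big),\qquad I_2\le\delta^3\big(\alpha\av{w^2}+C\lambda M\big).
\]
This proves \eqref{red1}.

By \eqref{var}, $Y=-\lambda\av\eta-\delta\av\Lambda+\kappa\int a\phi_xr_{xx}\,dx$, where $|r_{xx}|\le C\delta^2z_x/\ell$. So \eqref{P2} and \eqref{P3} bound the left side of \eqref{red2} by a constant times
\[
\lambda^2\av{w^2}+\delta^{-2}\av{g+\psi^2\eta}+\lambda\av{w^2}^{1/2}+\delta^{-1}\av{g+\psi^2\eta}^{1/2}.
\]
The first term is at most $C\lambda\sqrt M$, because $\lambda^2\av{w^2}\le C$. For the second,
\[
\av{g+\psi^2\eta}\le C\min\{\e^2,\e\delta^2M\}\le C\e^{3/2}\delta\sqrt M=C\lambda\delta^2\sqrt M .
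\]
The last two terms are at most $C(\lambda+\sqrt\e)\sqrt M$ by \eqref{w1}.
\end{proof}

Fix $C_1\ge4$ larger than the bound for $\lambda^2\av{w^2}$ in this lemma, and take $\nu$ from Lemma~\ref{l:KV}. If $\lambda'>0$ and $\lambda'^2\av{w^2}\le C_1$, we can apply \eqref{KV} to $W(Z(s))=\lambda'w(s)$. By \eqref{Jac}, $D_0\le(1+C\delta)\lambda'^2D$, so
\begin{equation}\label{KV2}
\av{w^2}+\tfrac23\lambda'\av{w^3}-D\le-\tfrac\nu2\big(\av{w^2}+D\big)+\tfrac4\nu\av{w+\tfrac{\lambda'}2w^2}^2 .
\end{equation}
Take $\lambda'=\lambda$ and use Lemma~\ref{l:red} and Young's inequality. We conclude that, at every minimizer,
\begin{equation}\label{diss}
\cP\le-cM+C(y^2+\|R\|^2).
\end{equation}

\subsection{Escape from the boundary}

\begin{lemma}\label{l:ramp}
For almost every $t<T$, $\cF_\flat'(t)\le-c\delta^3$.
\end{lemma}

\begin{proof}
At a minimizer of $\cF_\flat$ we have $y\ge\frac19$, with equality if $k\xi>1$. By \eqref{speed},
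\begin{equation}\label{Et}
\pa_tE\le\alpha\delta^3\big(\cP-(1-C\delta)y\big).
\end{equation}
Put $D_B=\int_{-1}^\infty Bw_s^2\,ds$. From \eqref{poin}, \eqref{Jac} and \eqref{ramp},
\begin{equation}\label{r1}
\av{w^2}-D\le\av w^2-D_B,\qquad \int Rw_s\,ds\le\sqrt{D_B/3}.
\end{equation}
If $k\xi=1$, then $w=0$ at $s=-1$, so $\av w=\int(1-Z)w_s\,ds$. In this case $D\le2D_B$, and \eqref{ramp} and \eqref{r1} give
\begin{equation}\label{r2}
\av w^2\le\tfrac34D_B,\qquad \av{w^2}\le\tfrac78D\qquad(k\xi=1).
\end{equation}

\textbf{Large $M$.} We claim that $\cP\le-cM+C$. If $k\xi>1$, this is \eqref{diss}. If $\delta^2M>1$, it is in Lemma~\ref{l:red}. So assume $k\xi=1$ and $\delta^2M\le1$. By \eqref{red1}, it suffices to show that
\[
\av{w^2}+\tfrac23\lambda\av{w^3}-D\le-c\big(\av{w^2}+D\big)+C\lambda^2M .
\]
There are three cases.
\begin{itemize}
\item If $\av{w^3}\le0$, use \eqref{r2}.
\item If $\av{w+\frac\lambda2w^2}\ge0$, this quantity is at most $C\lambda\sqrt M$, by \eqref{red2} and $y\ge0$. Use \eqref{KV2} with $\lambda'=\lambda$.
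\item Otherwise $\av{w^3}>0$ and $\lambda':=-2\av w/\av{w^2}>\lambda$. Then $\lambda'^2\av{w^2}\le4$, and \eqref{KV2} applies with a vanishing last term.
\end{itemize}
The claim follows. Hence there is $M_0=M_0(\gamma,\mu,\kappa,\rho_+)$ such that $M>M_0$ implies $\pa_tE\le-\alpha\delta^3$.

\textbf{Bounded $M$.} If $M\le M_0$, then $|\av{w^3}|\le C$ by \eqref{wpt}, and $y=-\av w+O(\lambda)=O(1)$ by \eqref{red2}. From \eqref{red1}, \eqref{Et} and \eqref{r1},
\[
\frac{\pa_tE}{\alpha\delta^3}\le y^2-y-D_B+\sqrt{D_B/3}+C\lambda .
\]
For $\frac19\le y\le\frac89$, the right side is at most $-\frac8{81}+\frac1{12}+C\lambda=-\frac5{324}+C\lambda$. For $y>\frac89$ we have $k\xi=1$, so $y^2\le\frac34D_B+C\lambda$ by \eqref{r2}. The right side is then at most
\[
-\tfrac89-\tfrac14D_B+\sqrt{D_B/3}+C\lambda\le-\tfrac89+\tfrac13+C\lambda.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:esc}
For all $t<T$, $\xi_*(t)\ge c_*t-C_*$.
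\end{lemma}

\begin{proof}
Let $E_\flat=E(t,\xi_\flat;Z_\flat)$ and $E_*=E(t,\xi_*;Z_d)$, where $(\xi_*,d)$ minimizes $\cF$. By Lemma~\ref{l:ramp},
\[
0\le E_\flat\le\theta\xi_\flat-c\delta^3t+C_* .
\]
So $\xi_\flat\ge c_*t-C_*$. The pair $(\xi_\flat,1)$ is admissible for $\cF$, so \eqref{comp} gives
\[
E_*\le E(t,\xi_\flat;Z_1)+\pi(1)\le(1+C\lambda)E_\flat+C_*.
\]
Since $\frac49<0.45$, we obtain
\begin{equation}\label{sum}
E_\flat+E_*\le0.45\,\rho_+\delta^2\xi_\flat+C_* .
\end{equation}

On the interval $\xi_*+C/k\le x\le\xi_\flat-1/k$, one reference has $z=0$ and the other has $z\ge0.99$. There the two densities $\eta_0$ add up to at least $0.48\,\rho_+\delta^2$. To see this, we may assume that their sum is at most $\rho_+\delta^2$. Each then equals $Q(\phi,\psi)+O(\delta^3)$, where $Q=\frac{c_+^2}{2\rho_+}\phi^2+\frac{\rho_+}2\psi^2$. On the difference of the two references, $Q$ is at least $(0.99^2-C\delta)\rho_+\delta^2$. The lower bound follows from $Q(V_1)+Q(V_2)\ge\frac12Q(V_1-V_2)$.

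Comparing with \eqref{sum} gives $0.48(\xi_\flat-\xi_*)\le0.45\,\xi_\flat+C_*$, which also holds if the interval is empty. Hence $\xi_*\ge\xi_\flat/16-C_*$.
\end{proof}

\subsection{Proof of Proposition \ref{p:L2}}
Let $(\xi_*,d)$ minimize $\cF$ at time $t$.

Suppose $d<k\xi_*$. Then $Y=0$ and $\pa_dE+\pi'\ge0$, so \eqref{V2} gives $J_d\ge\e^2m(d)$. On the other hand, $J_d\le\av\eta\le C\delta^2M$ by \eqref{P0} and \eqref{w1}. Hence $m(d)\le C\lambda^2M$. By \eqref{Rd}, the residual in \eqref{diss} is absorbed, and $\pa_tE\le-c\delta^3(M+m(d))$.

Suppose $d=k\xi_*$. If $d>1$, we may decrease $d$ and $k\xi$ together. This gives $0\le Y\le-k\pa_dE-k\pi'\le C\lambda\e^2m(d)$. If $d=1$, the same bound follows from \eqref{V1}, because $m(1)\ge c$. By Lemma~\ref{l:esc}, $m(d)\le C_*e^{-c_*t}$. We again apply \eqref{diss}, using $\sigma Y\ge0$.

In both cases,
\[
\cF'(t)+c\delta^3(M+m(d))\le C_*e^{-c_*t}\qquad\text{for a.e. }t .
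\]
Thus $0\le\cF\le C_*$. Since $\|Z_d-\tilde Z\|_{H^1(\R)}\le Cm(d)$, the comparison \eqref{comp}, which applies equally to $\tilde Z$, gives $\cE(t,\xi_*)\le C_*$. Then $\rho\le C_*$ by \eqref{sob}.

It remains to note that $\cD_*\le C_*(M+m(d))$. Passing from $Z_d$ to $\tilde Z$ costs $C_*m(d)^2$. The velocity terms are bounded by $D$ and \eqref{wpt}. For the density, use \eqref{w2} on $s\ge1-d$, where $Z_d'=\tilde Z'$. On $s<1-d$, use $|\phi|\le C_*$ and $\int_{-\infty}^{1-d}\tilde Z'\le Cm(d)$. Hence $\cF'+c_*\cD_*\le C_*e^{-c_*t}$, and integration in time completes the proof. \qed

\section{Higher order estimates}\label{s:high}

\subsection{Proof of Proposition \ref{p:rho}}
Let $\mathcal V(t)=\{x:\rho(t,x)\le\rho_+/2\}$. Proposition~\ref{p:L2} and \eqref{sob} give
\[
\sup\rho+\|\rho_x\|+|\mathcal V(t)|+\int\rho\,(u-\tilde u(x-\xi_*))^2dx\le C_*,\qquad \|u_x\|\le C_*(1+\cD_*).
\]
For $L\ge1$, let $\varsigma=L^{-1}\int_x^{x'}\rho$, and define
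\[
\Psi(t,x)=\int_x^\infty(1-\chi(\varsigma))\rho u\,dx',\qquad [v](t,x)=\frac1L\int_x^\infty\chi'(\varsigma)\rho v\,dx' .
\]
Thus $[v]$ is an average of $v$ over an interval of mass $L$. Let $S=\mu u_x-p(\rho)+\kappa K(\rho)$ and $D_t=\pa_t+u\pa_x$. The quantity $\varsigma$ is constant when $x$ and $x'$ both follow the flow, and $\rho D_tu=S_x$. Therefore
\[
D_t\Psi=[S]-S,\qquad \Psi_x=\rho([u]-u).
\]
Put $p_0=p(\rho_+/2)$. We have $[p(\rho)]\ge p_0(1-C_*/L)$ and $|[u_x]|\le C_*L^{-1/2}\|u_x\|$. Integration by parts gives
\[
[K(\rho)]=-\frac1{L^2}\int\chi''(\varsigma)\rho^3\rho_x\,dx'-\frac5{2L}\int\chi'(\varsigma)\rho\rho_x^2\,dx'\le C_*L^{-3/2}.
\]
Fix $L$ so large that $[S]\le-p_0/2+\cD_*$. For this $L$, $|\Psi|+|[u]|\le C_*$.

The function $v=\rho^{-1}e^{\Psi/\mu}$ is comparable to $1/\rho$ and satisfies
\[
\mu D_t\log v=p(\rho)-\kappa K(\rho)+[S].
\]
Choose $v_0$ so that $v>v_0$ implies $p(\rho)\le p_0/4$, and hence $x\in\mathcal V$. Let $F(v)=(v-v_0)_+^3$ and $J(v)=vF'(v)$. Then
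\[
3F\le J\le C_*(F+\mathbf 1_{\mathcal V}),\qquad 3J\le vJ'\le9v^3\mathbf 1_{\mathcal V}.
\]
Using $\rho_x(t,0)=0$ and $v_x=v(\Psi_x/\mu-\rho_x/\rho)$, we find
\begin{align*}
-\int\rho JK(\rho)\,dx&=\int\Big(\big(\tfrac52J-vJ'\big)\rho\rho_x^2+\frac{vJ'}\mu\rho^2\rho_x\Psi_x\Big)dx\\
&\le C\int vJ'\rho^3\Psi_x^2\,dx\le C_*\int_{\mathcal V}\rho^2(1+u^2)\,dx\le C_* .
\end{align*}
Here we used $\frac52J-vJ'\le-\frac16vJ'$ and Young's inequality.

Let $N=\int\rho F(v)\,dx$. Since $u_-\le0$, the boundary flux has a good sign, and
\[
\mu N'\le\int\rho J\big(p(\rho)+[S]\big)\,dx+C_*\le-\tfrac34p_0N+C_*\cD_*(N+1)+C_* .
\]
Because $\cD_*$ is integrable, Gronwall's lemma gives $N\le C_*$. Hence $\int_{\mathcal V}\rho^{-2}dx\le C_*$, and
\[
\sup_x\Big(\log\frac{\rho_+}{2\rho}\Big)_+\le\int_{\mathcal V}\frac{|\rho_x|}\rho\,dx\le C_* .
\]
This is the lower bound. \qed

\subsection{Proof of Proposition \ref{p:high}}
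Constants may now depend on the bound \eqref{good}. We write $\iota(t)$ for any nonnegative function in $L^1(0,T)$, and $\tilde u'$ for $\tilde u'(x-\xi(t))$. To have homogeneous boundary conditions, take the reference
\[
(r,U)=(1-\chi(x))(\rho_-,u_-)+\chi(x)(\tilde\rho,\tilde u)(x-\xi(t)).
\]
It differs from the shifted profile by at most $C_*e^{-c_*t}$ in $H^3$. It therefore suffices to estimate $\phi=\rho-r$ and $\psi=u-U$.

Put $q=\phi_x$ and $h(\rho)=p'(\rho)/\rho$. Then $q=\psi=0$ at $x=0$, and
\begin{equation}\label{pert}
\phi_t+uq+\rho\psi_x=F_1,\qquad \psi_t+u\psi_x+h(\rho)q=\frac\mu\rho\psi_{xx}+\kappa q_{xx}+F_2,
\end{equation}
where
\[
F_1=-(r_t+ur_x+\rho U_x),\qquad F_2=-(U_t+uU_x+h(\rho)r_x)+\frac\mu\rho U_{xx}+\kappa r_{xxx}.
\]
By the profile equations and \eqref{profile},
\begin{equation}\label{force}
|F_1|+|F_2|\le C_*|\tilde u'|\big(|\phi|+|\psi|+|\dot X|+\mathbf 1_{x\le1}\big).
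\end{equation}
The same bound holds for $|F_{1x}|$ after adding $C_*(|q|+|\psi_x|)$. Since $|\tilde u'|\le C_*e^{-c_*t}$ for $x\le1$, the squared $L^2$ norm of the right side of \eqref{force} is integrable in time.

As in \cite{HKO}, cross terms recover the dissipation of the density. From \eqref{pert},
\[
\frac d{dt}\int\psi q\,dx+\int(hq^2+\kappa q_x^2)\,dx=\int\Big(\rho\psi_x^2-\mu\psi_x\Big(\frac q\rho\Big)_x+qF_2-\psi_xF_1\Big)dx .
\]
Since $\|q\|\le C_*$, we have $\|q^2\|\le C_*\|q\|_{H^1}$, and so $\|(q/\rho)_x\|\le C_*\|q\|_{H^1}$. Since $\int\psi q\,dx$ is bounded, Young's inequality and \eqref{good} give
\begin{equation}\label{H1}
\int_0^T\big(\|q\|_{H^1}^2+\|\psi_x\|^2\big)\,dt<\infty .
\end{equation}

Let $V=(q,\psi)$, so that $\|V\|_{L^\infty}^2\le C_*\|V_x\|$. Differentiating the first equation of \eqref{pert}, we write the system as
\[
q_t+\rho\psi_{xx}=G_1,\qquad \psi_t-\frac\mu\rho\psi_{xx}-\kappa q_{xx}=G_2 .
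\]
Here $|G_1|+|G_2|+|\rho_x\psi_x|\le|F_{1x}|+|F_2|+C_*|q|+C_*(1+|V|)|V_x|$. The squared $L^2$ norm of this expression is at most $\iota+C_*\|V_x\|^3$. For a small $\epsilon_2>0$, the functional
\begin{equation}\label{N}
\mathcal N=\int\Big(\frac\kappa2q_x^2+\frac\rho2\psi_x^2+\epsilon_2q_x\psi_x\Big)dx
\end{equation}
is comparable to $\|V_x\|^2$. Since $V$ vanishes on the boundary,
\[
\mathcal N'=-\int\big(\kappa q_{xx}q_t+(\rho\psi_x)_x\psi_t+\epsilon_2(q_{xx}\psi_t+\psi_{xx}q_t)\big)\,dx+\frac12\int\rho_t\psi_x^2\,dx .
\]
After substituting the equations, the part quadratic in $V_{xx}$ is
\[
-\int\Big((\mu-\epsilon_2\rho)\psi_{xx}^2+\epsilon_2\frac\mu\rho q_{xx}\psi_{xx}+\epsilon_2\kappa q_{xx}^2\Big)dx\le-c_*\|V_{xx}\|^2 .
\]
Also $|\rho_t|\le C_*(1+|V|^2+|V_x|)$ and $\int|V_x|^3\le C\|V_x\|^{5/2}\|V_{xx}\|^{1/2}$. Young's inequality now gives
\begin{equation}\label{Nineq}
\mathcal N'+c_*\|V_{xx}\|^2\le C_*\|V_x\|^2(1+\mathcal N)+\iota .
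\end{equation}
By \eqref{H1} and Gronwall's lemma, $\mathcal N$ is bounded and $\|V_{xx}\|^2$ is integrable. With \eqref{good} and \eqref{H1}, this proves \eqref{bounds}. \qed

\appendix
\section{Proof of time-asymptotic behavior}\label{s:app}

We keep the notation of the last proof, with $T=\infty$ and $\xi$ from Lemma~\ref{l:shift}. By \eqref{H1} and \eqref{Nineq}, $\mathcal N$ is integrable and $\mathcal N'\le\iota$. Hence $\mathcal N\to0$. Interpolation gives $\|\phi_x\|+\|(\phi,\psi)\|_{L^\infty}\to0$, and \eqref{xidot} gives $\dot\xi\to\sigma$.

It remains to prove that $\|(\phi,\psi)\|\to0$. For NS shocks on the line, such decay was obtained in \cite{WY} with truncated hyperbolic entropies. Here we use the two pairs
\begin{align*}
e_1&=\eta_0,& Q_1&=u\eta_0+(p(\rho)-p(r))\psi,\\
e_2&=\phi\psi,& Q_2&=u\phi\psi+\frac r2\psi^2+\int_r^\rho h(\varrho)(\varrho-r)\,d\varrho .
\end{align*}
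For constant $(r,U)$, these are entropy pairs of the Euler equations, and they vanish to second order at $\phi=\psi=0$. With $n_1=\rho\psi$ and $n_2=\phi$, the system \eqref{pert} therefore gives
\begin{gather*}
\pa_te_i+\pa_xQ_i=n_i\Big(\frac\mu\rho\psi_{xx}+\kappa\phi_{xxx}\Big)+S_i,\\
|S_i|\le C_*(|F_1|+|F_2|)|(\phi,\psi)|+C_*|\tilde u'|\,|(\phi,\psi)|^2 .
\end{gather*}
By \eqref{force} and \eqref{good}, $\|S_i\|_{L^1}\le\iota$. Let $\vartheta(t,x)$ be a Lipschitz weight with $0\le\vartheta\le1$, $0\le\vartheta_x\le1$, and $\vartheta n_i=0$ at $x=0$. Integration by parts and \eqref{bounds} give, for every $\epsilon>0$,
\begin{equation}\label{ent}
\Big|\frac d{dt}\int\vartheta e_i\,dx-\int(\vartheta_te_i+\vartheta_xQ_i)\,dx-(\vartheta Q_i)|_{x=0}\Big|\le\epsilon\int\vartheta_x(\phi^2+\psi^2)\,dx+C_\epsilon\iota,
\end{equation}
where $\iota$ does not depend on $\vartheta$.

On $\pm(x-\xi)>0$, we may replace $e_i$ and $Q_i$ by their quadratic parts at $(\rho_\pm,u_\pm)$. As $t\to\infty$, the pointwise error is at most $(o(1)+C_*|\tilde u'|)(\phi^2+\psi^2)$.

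\textbf{Ahead of the shock.} Take $i=1$ and $\vartheta=\min\{(x-\xi)_+/L,1\}$ with $L\ge1$. Then $\vartheta_te_1+\vartheta_xQ_1=\vartheta_x(Q_1-\dot\xi e_1)$. The limiting quadratic form is
\[
c_+^2\phi\psi-(\sigma-u_+)\Big(\frac{\rho_+}2\psi^2+\frac{c_+^2}{2\rho_+}\phi^2\Big),
\]
which is negative definite because $\sigma-u_+>c_+$. So $\frac d{dt}\int\vartheta\eta_0\,dx\le\iota$ for large $t$, uniformly in $L$. Since $\int_\xi^{\xi+L}\eta_0\,dx\to0$, we get for large $t_0$
\[
\limsup_{t\to\infty}\int_\xi^\infty\eta_0\,dx\le\int(\vartheta\eta_0)(t_0,x)\,dx+\int_{t_0}^\infty\iota\,dt .
\]
Letting $L\to\infty$ and then $t_0\to\infty$ shows that $\int_\xi^\infty\eta_0\,dx\to0$.

\textbf{Behind the shock.} Take $i=2$ and $\vartheta=\min\{x/\xi,1\}$. On $(0,\xi)$ we have $\vartheta_te_2+\vartheta_xQ_2=\xi^{-1}(Q_2-x\dot\xi\xi^{-1}e_2)$. The quadratic part of the expression in parentheses is
\[
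\frac{\rho_-}2\psi^2+\frac{c_-^2}{2\rho_-}\phi^2-\Big(\frac{x\dot\xi}\xi-u_-\Big)\phi\psi .
\]
It is uniformly positive definite for large $t$, because $0\le-u_-<\sigma-u_-<c_-$. Since $\int\vartheta e_2\,dx$ is bounded, \eqref{ent} shows that $\xi^{-1}\int_0^\xi(\phi^2+\psi^2)\,dx$ is integrable in time. As $\xi\le C_*(1+t)$, it follows that $\liminf_{t\to\infty}\int_0^\xi\eta_0\,dx=0$.

\textbf{Conclusion.} The two steps give $\liminf_{t\to\infty}\int_0^\infty\eta_0\,dx=0$. Now take $i=1$ and $\vartheta=1$ in \eqref{ent}. Since $Q_1|_{x=0}=u_-P\le0$, we get $\frac d{dt}\int\eta_0\,dx\le\iota$. Hence $\int\eta_0\,dx\to0$, which completes the proof of \eqref{limit}. \qed

\end{document}
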